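# A short proof for minimum spanning trees with uncertainty and predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erlebach, de Lima, Megow and Schlöter showed how to identify a minimum spanning tree with at most min{(1+1/γ)·opt + 5k_h, (γ+1)·opt} queries, where k_h measures the error of given predictions. We give a short, self-contained proof, with 3+1/γ in place of 5. The algorithm computes one optimal query set for the predictions and alternates between batches from that set and ordinary witness pairs. A separate argument reproves their optimal consistency–robustness trade-off and, for γ ≥ 3, makes it error-sensitive.

## 1. Problem and results

### The model

We are given a connected multigraph. Each edge e has an interval I_e, which is either an open interval (L_e, U_e) or a single point L_e = U_e. We call e *uncertain* or *known* accordingly. A *realization* is a weight vector x with x_e ∈ I_e for all e. The true realization w is hidden, and a predicted realization w̄ is given. A *query* of e reveals w_e, replacing I_e by {w_e} and w̄_e by w_e.

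An instance is *solved* if some spanning tree is a minimum spanning tree (MST) for every realization. An edge set Q is *x-feasible* if replacing I_e by {x_e} for all e ∈ Q gives a solved instance. Let opt be the minimum size of a w-feasible set. An algorithm queries adaptively until the instance is solved, and ALG denotes its number of queries.

A number has one of three *positions* relative to (L_e, U_e): at most L_e, inside, or at least U_e. The *hop distance* k_h of [1] counts the ordered pairs (g,e) of distinct edges for which w_g and w̄_g have different positions relative to I_e. Call an uncertain edge e *dirty* if there is such a g. Let D be the set of dirty edges and d = |D|. Then **d ≤ k_h**.

### Previous results

Without predictions, the optimal deterministic competitive ratio is 2 [3]. With predictions, Erlebach, de Lima, Megow and Schlöter [1] give two polynomial-time algorithms for every integer γ ≥ 2.

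* **Their main theorem** [1, §5] is the bound

  ALG ≤ min{(1+1/γ)·opt + 5k_h, (γ+1)·opt}.

  They remark that the second term can be sharpened to max{3·opt, γ·opt+1}.
* **Their trade-off theorem** [1, §4] gives ALG ≤ γ·opt always, and ALG ≤ (1+1/γ)·opt when the predictions are correct. They show that this trade-off is optimal.

Their proof of the main theorem first eliminates "prediction mandatory" edges by a five-way case analysis. It then maintains a matching and a vertex cover in a changing auxiliary graph, and charges augmenting paths to prediction errors. Later work treats sorting and hypergraph orientation [2] and more general uncertainty sets [7]. I know of no simpler proof or stronger bound for the present problem.

### What is new

**Theorem 1.** For every integer γ ≥ 2, a deterministic polynomial-time algorithm achieves

ALG ≤ min{(1+1/γ)·opt + (3+1/γ)·d, (γ+1)·opt}.

This implies the main theorem of [1]. **Its complete proof is in Sections 2 and 3.** The key observation, Lemma 3, is that adding the dirty edges repairs a feasible set when we pass between w̄ and w. The predicted solution therefore never needs updating, and the proof needs no preprocessing, phases or rematching.

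Section 4 is not needed for Theorem 1. It proves the following.

**Theorem 2.** For every integer γ ≥ 2, a deterministic polynomial-time algorithm achieves ALG ≤ γ·opt. If γ ≥ 3 or d = 0, it also achieves ALG ≤ (1+1/γ)·opt + 5d.

Theorem 2 implies the trade-off theorem. Together with Theorem 1 for γ = 2, it also implies the sharpened bound quoted above. For γ ≥ 3 it closes the robustness gap left open in [1, §6]. I do not settle whether ratio 2 is compatible with a bound of the form 1.5·opt + O(k_h).

The proofs use only textbook facts about MSTs and Kőnig's theorem: in a bipartite graph, a minimum vertex cover and a maximum matching have equal size, and both can be found in polynomial time.

## 2. Feasible sets and witness sets

An *exchange pair* of a spanning tree T is a pair (e,f) with e ∈ T, f ∉ T and e on the fundamental cycle of f. Equivalently, f is in the fundamental cut of e. The tree T is an MST for x if and only if x_e ≤ x_f for all exchange pairs. Call an exchange pair a *conflict* if U_e > L_f. Thus T is an MST for all realizations if and only if it has no conflict.

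A *witness set* [8] is a set that meets every w-feasible set. Supersets of feasible sets are feasible, so after any queries the unqueried part of a w-feasible set is still w-feasible. Hence queries never increase opt, and **querying a witness set decreases opt**.

Call an uncertain edge e

* *red* if it lies on a cycle whose other edges g all have U_g ≤ L_e;
* *blue* if it lies in a cut whose other edges g all have L_g ≥ U_e.

Each condition is a connectivity test. Lemmas 1, 2 and 5 below are essentially known, from [6], [4, 7] and [3] respectively. We prove them in full.

**Lemma 1.** The following are equivalent:

(a) the instance is solved;

(b) every uncertain edge is red or blue;

(c) all realizations have the same MSTs.

*Proof.* (a)⇒(b). Take a tree without conflicts. Its fundamental cuts make its uncertain edges blue, and its fundamental cycles make the other uncertain edges red.

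(b)⇒(c). The intervals of uncertain edges are open. So in every realization a red edge is the unique heaviest edge of a cycle, and a blue edge is the unique lightest edge of a cut. The MSTs are therefore the lightest among the trees that contain all blue and no red edges. These trees differ only in known edges, so which of them are lightest does not depend on the realization.

(c)⇒(a) is immediate. ∎

By (c), we can take an MST of any realization: the instance is solved exactly when this tree has no conflict, and then we can output it.

**Lemma 2.** Given x, a minimum x-feasible set can be computed in polynomial time.

*Proof.* Fix an MST T for x. A set Q is x-feasible if and only if revealing x on Q removes every conflict (e,f) of T. Since x_e ≤ x_f, this conflict is removed exactly when

* Q contains e or f,
* Q contains e if x_f < U_e, and
* Q contains f if x_e > L_f.

Take all edges forced by the last two conditions, and add a minimum vertex cover of the bipartite graph formed by the conflicts they do not meet. ∎

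The next lemma extends an observation of [1] from single mandatory edges to whole query sets.

**Lemma 3 (repair).** If Q is feasible for one of w and w̄, then Q ∪ D is feasible for both.

*Proof.* Reveal Q ∪ D once according to w and once according to w̄. At least one of the two resulting instances is solved. An edge e that remains uncertain is not dirty. So for each g ≠ e, the tests "U_g ≤ L_e" and "L_g ≥ U_e" have the same outcomes in both instances. Hence e is red or blue in one if and only if it is in the other. By Lemma 1, both instances are solved. ∎

**Lemma 4.** Let b be an uncertain edge lying on a cycle C and in a cut K, and let a ≠ b be an edge with I_a ∩ I_b ≠ ∅. Suppose that

* w_g < U_b for all g ∈ C∖{a,b}, and
* w_g > L_b for all g ∈ K∖{a,b}.

Then {a,b} is a witness set. If w_a ∈ I_b, then {b} is a witness set.

*Proof.* Query a set Q with b ∉ Q, where a ∉ Q or w_a ∈ I_b. Afterwards the interval of a still meets I_b. So every edge of C∖{b} has lower limit below U_b, and every edge of K∖{b} has upper limit above L_b.

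A cycle and a cut never share exactly one edge. Thus every cut through b contains an edge of C∖{b}, so b is not blue. Likewise every cycle through b contains an edge of K∖{b}, so b is not red. By Lemma 1, Q is not w-feasible. ∎

Sort the edges by lower limit, putting known edges first among ties. Kruskal's algorithm in this order gives the *lower tree* [5]. In each of its exchange pairs (e,f), the edge e precedes f. Hence

(1) L_e ≤ L_f, and if e is uncertain then every point of I_f exceeds L_e.

In a conflict we have L_e ≤ L_f < U_e. So e is uncertain, and I_f meets I_e by (1).

**Lemma 5.** In an unsolved instance, a witness set of at most two uncertain edges can be found in polynomial time.

*Proof.* The lower tree has a conflict (b,a). Keeping a fixed, choose such a b with U_b largest. We apply Lemma 4 to the fundamental cycle C of a and the fundamental cut K of b.

The condition on K holds by (1). Let g ∈ C∖{a,b}. If (g,a) is a conflict, then g is uncertain and w_g < U_g ≤ U_b. Otherwise w_g ≤ U_g ≤ L_a < U_b. So {a,b} is a witness set. If a is known, then w_a ∈ I_b, and we return {b} instead. ∎

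## 3. Proof of the main theorem

> **Algorithm A.** Compute a minimum w̄-feasible set P. While the instance is unsolved, perform the following round.
>
> 1. Query γ−1 unqueried edges of P, or all of them if fewer remain.
> 2. If the instance is still unsolved, query a witness set W given by Lemma 5.

*Proof of Theorem 1.* The running time is polynomial by Lemmas 1, 2 and 5.

Each round makes at most γ+1 queries. It also decreases the optimum of the current instance, because it either solves the instance or queries a witness set. Hence ALG ≤ (γ+1)·opt.

For the other bound, apply Lemma 3 to the input instance in both directions. It shows that

|P| ≤ opt + d, and P ∪ D is w-feasible.

Edges outside P are queried only in Step 2, and every set W queried there meets P ∪ D. There are two cases.

* If W meets P, then Step 1 did not exhaust P. The round therefore queries at least γ edges of P and at most one other edge. There are at most |P|/γ such rounds.
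* Otherwise W contains an edge of D. There are at most d such rounds, and each queries at most two edges outside P.

Therefore

ALG ≤ |P| + |P|/γ + 2d ≤ (1+1/γ)·opt + (3+1/γ)·d. ∎

## 4. The optimal trade-off

To replace γ+1 by γ we use two ideas from [1]: triples of edges of which two are needed, and a Kőnig matching processed in a suitable order. Here a single rule produces the triples, and Lemma 3 lets us compute the matching only once.

In this section opt and d refer to the current instance. Neither ever increases, and querying a dirty edge decreases d.

### Tidy instances

Suppose a conflict (e,a) of the lower tree has I_a ⊆ I_e. By (1), the edge b chosen for a in the proof of Lemma 5 also has I_a ⊆ I_b. So {b} is a witness set. To *tidy* an instance, query such edges b, recomputing the lower tree each time, until no such conflict remains. This is a form of the preprocessing in [5, 1].

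In a tidy instance, every conflict (e,f) of the lower tree T has I_f ⊄ I_e. With (1), this shows that both edges are uncertain and

(2) L_e ≤ L_f < U_e < U_f.

In particular,

(3) points of I_e∖I_f are at most L_f, and points of I_f∖I_e are at least U_e.

Call the two edges of a conflict *neighbours*. Order the uncertain edges as follows: first those in T by non-increasing upper limit, then the others by non-decreasing lower limit. By (2), as b runs through the neighbours of an edge a in this order, the sets I_a ∩ I_b form a decreasing chain.

**Lemma 6.** In a tidy instance, let b be a neighbour of a, and suppose that w_g ∉ I_a for every neighbour g of a that precedes b. Then {a,b} is a witness set. If w_a ∈ I_b, so is {b}.

*Proof.* Apply Lemma 4, with C the fundamental cycle of the non-tree edge in {a,b} and K the fundamental cut of the tree edge.

Suppose b ∈ T. The condition on K holds by (1). If g ∈ C∖{a,b} is a neighbour of a that comes after b, then w_g < U_g ≤ U_b. Otherwise g is an earlier neighbour or a non-neighbour of a. Then w_g ≤ L_a < U_b, by (3) or by the absence of a conflict.

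Suppose b ∉ T. Every g ∈ C∖{b} has U_g < U_b, by (2) or because U_g ≤ L_b. If g ∈ K∖{a,b} is a neighbour of a that comes after b, then w_g > L_g ≥ L_b. Otherwise w_g ≥ U_a > L_b, again by (3) or by the absence of a conflict. ∎

Call an ordered pair (a,b) of neighbours *critical* if w̄_a ∈ I_b. By the chain property, the pair stays critical if b is replaced by the first neighbour of a.

**Lemma 7.** In a tidy instance without critical pairs, one can in polynomial time find m ≤ opt disjoint witness sets of size two, querying exactly one edge of each and nothing else, so that the remaining optimum is at most 2d.

*Proof.* All notions refer to the instance before these queries. Let P be a minimum vertex cover of the bipartite graph of conflicts. Since no pair is critical, (3) shows that revealing w̄ on P removes every conflict. By Lemma 3, P ∪ D is w-feasible.

List P in our order as p_1, …, p_s. By Kőnig's theorem there are distinct a_1, …, a_s ∉ P such that a_i is a neighbour of p_i. For i = 1, …, s, do the following:

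> If some queried neighbour of a_i has its weight in I_{a_i}, skip i. Otherwise query the first unqueried neighbour b_i of a_i.

By induction, p_i is still unqueried when its turn comes, so b_i exists and comes no later than p_i.

Since P is a vertex cover, each b_i lies in P. The pairs {a_i,b_i} are therefore disjoint. They are witness sets by Lemma 6, so their number m is at most opt.

If i is skipped, then a_i is dirty, because no neighbour was predicted to have its weight in I_{a_i}. So at most d edges of P, and at most 2d edges of P ∪ D, remain unqueried. ∎

### The algorithm

> **Algorithm B.** Repeat the following round.
>
> 1. Do this γ−1 times: tidy the instance; if there is no critical pair, go to the endgame; otherwise choose a critical pair (a,b) with b the first neighbour of a, and query b.
> 2. Let (a,b) be the last pair chosen, and let J be the interval of b before its query. If a is now red or blue, end the round. Otherwise find a witness set W with a ∈ W and |W| ≤ 2. Query a. If w_a ∈ J, also query the rest of W.
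>
> **Endgame.** Apply Lemma 7. Put j = m if γ = 2, and j = min{m,1} if γ ≥ 3. If the instance is unsolved, query the second edge of j of the m pairs. Then query witness sets from Lemma 5 until it is solved.

The set W in Step 2 is easy to find. If the instance is not tidy, add a to a singleton witness set. If it is tidy, then a has a neighbour, since otherwise its fundamental cycle or cut would make it red or blue. By Lemma 6 we can take a and its first neighbour.

Every complete round makes a query, so the running time is polynomial.

*Proof of Theorem 2.* Split the run into blocks: the complete rounds, and a last block consisting of the unfinished round and the endgame. For a block, let q be its number of queries and t the number made while tidying.

For a complete round, let Δ and δ be the decreases in opt and d. For the last block, let them be the values of opt and d at its start. Summing over blocks, it suffices to show

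(4) q ≤ γΔ and q ≤ (1+1/γ)Δ + 5δ,

where the second inequality is required only if γ ≥ 3 or initially d = 0.

Each tidying query decreases opt. Each other query b in Step 1 decreases opt + d: if w_a ∈ I_b, then {b} is a witness set by Lemma 6, and otherwise b is dirty.

**Complete rounds.** By Lemma 6, the last pair {a,b} is a witness set just before b is queried. Step 2 has three outcomes.

* *The edge a is red or blue.* Changing only the weight of a then never changes the set of MSTs, so a can be dropped from any feasible set. An optimal set from just before the query of b thus remains feasible after deleting both a and b. Hence that query decreased opt. We have

  q = t+γ−1, Δ ≥ t+1, Δ+δ ≥ q.

* *We query a and find w_a ∉ J.* The witness set {a,b} has been queried, and b was dirty. We have

  q = t+γ, Δ ≥ t+1, Δ+δ ≥ q−1, δ ≥ 1.

* *We query a and find w_a ∈ J.* The witness sets {b} and W are queried in succession. We have

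  q ≤ t+γ+1, Δ ≥ t+2, Δ+δ ≥ t+γ.

In each case q ≤ γΔ. Also q ≤ Δ+2δ in the first two cases, and q ≤ (1+1/γ)(Δ+δ) in the third. This gives (4).

**The last block.** If Δ = 0, there is no witness set. By the proof of Lemma 5 the lower tree then has no conflict, and q = 0. So assume Δ ≥ 1.

Let r ≤ γ−2 be the number of non-tidying queries in the unfinished round. Let o and d′ be the values of opt and d when the endgame starts. Then

m ≤ o, t+o ≤ Δ, d′ ≤ δ, t+r+o+d′ ≤ Δ+δ.

Completing j disjoint witness pairs leaves an optimum of at most o−j. So the endgame makes at most m+j+2(o−j) queries, and

q ≤ 2Δ + (m−j) + r.

For γ = 2 the last two terms vanish. For γ ≥ 3 we have m−j ≤ Δ−1, so q ≤ 3Δ+γ−3 ≤ γΔ.

For the second inequality, recall that Lemma 7 leaves an optimum of at most 2d′. If d′ = 0, the endgame stops after m ≤ o queries. If d′ ≥ 1 and γ ≥ 3, it makes at most m+1+4d′ ≤ o+5d′ queries. In both cases

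q ≤ t+r+o+5d′ ≤ Δ+5δ. ∎

## 5. Remarks

**Optimality.** For completeness, here is the example from [1] showing that the trade-off is best possible. Take a cycle with an edge e_0 of interval (2,4) and prediction 2.5, and γ further edges of interval (1,3) and prediction 1.5. If the predictions are correct, querying these γ edges is necessary and sufficient. A deterministic algorithm with ratio below 1+1/γ on this input therefore queries exactly these edges. Now give the last edge it queries weight 2.5, and give e_0 weight 3.5. The algorithm needs γ+1 queries, while opt = 1.

**Matroids.** The facts about spanning trees used above hold in every matroid, with bases, circuits and cocircuits in place of trees, cycles and cuts. Both theorems therefore hold for minimum-weight bases of a matroid given by an independence oracle, as anticipated in [1, §6].

## References

[1] T. Erlebach, M. S. de Lima, N. Megow, J. Schlöter. Learning-augmented query policies for minimum spanning tree with uncertainty. ESA 2022. arXiv:2206.15201.

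[2] T. Erlebach, M. S. de Lima, N. Megow, J. Schlöter. Sorting and hypergraph orientation under uncertainty with predictions. IJCAI 2023. arXiv:2305.09245.

[3] T. Erlebach, M. Hoffmann, D. Krizanc, M. Mihalák, R. Raman. Computing minimum spanning trees with uncertainty. STACS 2008. arXiv:0802.2855.

[4] T. Erlebach, M. Hoffmann. Minimum spanning tree verification under uncertainty. WG 2014.

[5] N. Megow, J. Meißner, M. Skutella. Randomization helps computing a minimum spanning tree under uncertainty. SIAM J. Comput. 46(4):1217–1240, 2017.

[6] A. I. Merino, J. A. Soto. The minimum cost query problem on matroids with uncertainty areas. ICALP 2019. arXiv:1904.11668.

[7] H. Diwan, L. Hellerstein, N. Megow, J. Schlöter. Optimal verification of a minimum-weight basis in an uncertainty matroid. STACS 2026. arXiv:2512.17116.

[8] R. Bruce, M. Hoffmann, D. Krizanc, R. Raman. Efficient update strategies for geometric computing with uncertainty. Theory Comput. Syst. 38(4):411–423, 2005.
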